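\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\vec{\bf 1}}

\begin{document}

\title[Singular set of conformal metrics]
{On the singular set of conformal metrics with prescribed curvature functions in the negative cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that locally Lipschitz viscosity solutions of the $\sigma_k$-Loewner--Nirenberg problem, and of the $\sigma_k$-Yamabe problem in the negative cone, are smooth outside a closed set of Hausdorff dimension at most $n-\frac12$. This holds for all $2\le k\le n$ on every Riemannian manifold. It follows from a partial regularity theorem for Hessian type equations with no structure condition on the lower order terms. For general curvature functions the singular set has measure zero. This covers the case of the Einstein tensor in which smooth solutions meet a topological obstruction.
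\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge3$, with Schouten and Einstein tensors
$$S_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{\mathrm R_g}{2(n-1)}g\Big),\qquad G_g=\mathrm{Ric}_g-\frac12\mathrm R_g\,g.$$
We write $\lambda_g(X)$, or $\lambda(X)$, for the eigenvalues of a symmetric tensor $X$ with respect to $g$.

By the theorems of Loewner--Nirenberg \cite{LoN} and Aviles--McOwen \cite{AM}, the interior of a compact manifold with boundary carries a complete conformal metric of constant negative scalar curvature. The fully nonlinear version of this problem asks for $\tilde g=e^{2u}g$ with
\begin{equation}\label{conf}
f(\lambda_{\tilde g}(-S_{\tilde g}))=\psi,
\end{equation}
that is,
$$f\big(\lambda(\nabla^2u+\tfrac12|\nabla u|^2g-du\otimes du-S_g)\big)=\psi e^{2u}.$$
Following \cite{CNS}, $f$ is defined on an open symmetric convex cone $\Gamma$ with $\Gamma_n\subseteq\Gamma\subseteq\Gamma_1$, where $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. With $\one=(1,\dots,1)$, we assume
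\begin{equation}\label{struct}
\begin{gathered}
f\in C^\infty(\Gamma)\cap C(\overline\Gamma)\ \text{is symmetric, concave and homogeneous of degree one},\\
f>0\ \text{and}\ f_i=\partial f/\partial\lambda_i>0\ \text{in }\Gamma,\qquad f|_{\partial\Gamma}=0,\qquad f(\one)=1.
\end{gathered}
\end{equation}
The main example is
\begin{equation}\label{sigmak}
f=\big(\sigma_k/\tbinom nk\big)^{1/k},\qquad \Gamma=\Gamma_k,\qquad 2\le k\le n.
\end{equation}

Smooth complete solutions were obtained by Guan \cite{Gu} and Gursky--Streets--Warren \cite{GSW} for the Ricci tensor, and by Yuan \cite{Yu} for the Einstein tensor in every cone other than $\Gamma_n$. These problems can be put in the form \eqref{conf}, and they are then of \emph{fully uniform ellipticity}: $f_i\ge\vartheta\sum_jf_j$ for all $i$ and some $\vartheta>0$. Yuan showed that this property holds exactly when $(0,\dots,0,1)\in\Gamma$. It fails for \eqref{sigmak}, and for the Einstein tensor in $\Gamma_n$.

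Without it, the existence theory gives locally Lipschitz viscosity solutions. They were constructed by Gonz\'alez--Li--Nguyen \cite{GLN} on Euclidean domains, by Duncan--Nguyen \cite{DN1,DN2} on manifolds with boundary, and by Gursky--Viaclovsky \cite{GV} and Li--Nguyen \cite{LN} on closed manifolds. Singularities do occur. For \eqref{sigmak} on an annulus, the gradient of the solution jumps across a sphere \cite{LN}. On a smooth bounded Euclidean domain the solution is smooth near the boundary, but it is never $C^1$ if the boundary is disconnected \cite{LNX}. It is smooth if the domain is convex \cite{WZ}. Singular sets which are assumed to be smooth hypersurfaces are studied in \cite{DN3}.

The basic question is therefore how large the singular set can be. Li--Nguyen \cite{LN} asked whether its Hausdorff dimension can differ from $n-1$. J.~Wu \cite{Wu} proved that it has measure zero if $k=n$, or if $k>n/2$ and $g$ is conformally flat. To our knowledge, no bound on its size was known for $2\le k\le n/2$, and no bound below $n$ on its dimension was known for any $k\ge2$.

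Our main result is the following.

\begin{theorem}\label{thm-conf}
Let $f$ be given by \eqref{sigmak} and let $\psi$ be smooth and positive. Every locally Lipschitz viscosity solution of \eqref{conf} is smooth outside a closed set of Hausdorff dimension at most $n-\frac12$.
\end{theorem}

Here we extend $f$ by zero outside $\Gamma$. A viscosity solution is a function whose $C^2$ test functions from above (below) satisfy the equation with $\ge$ (with $\le$) at the point of contact. In each case of the next corollary, a complete locally Lipschitz viscosity solution with constant $\psi$ is provided by \cite{GLN,DN1,DN2,GV,LN}.

\begin{corollary}\label{cor-conf}
Let $2\le k\le n$, and suppose $(\bar M,g)$ is one of the following:
\begin{enumerate}
\item the closure of a smooth bounded domain in $\R^n$;
\item a compact connected manifold with nonempty smooth boundary, and $k\le n/2$;
\item a compact manifold, with or without boundary, on which $\lambda(-S_g)\in\Gamma_k$.
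\end{enumerate}
Then the interior $M$ carries a complete locally Lipschitz conformal metric $\tilde g$ which, outside a closed set of Hausdorff dimension at most $n-\frac12$, is smooth and satisfies $\sigma_k(\lambda_{\tilde g}(-S_{\tilde g}))=1$ and $\lambda_{\tilde g}(-S_{\tilde g})\in\Gamma_k$.
\end{corollary}

Theorem \ref{thm-conf} is a special case of a result for Hessian type equations
\begin{equation}\label{hess}
f\big(\lambda(\nabla^2u+A(x,u,\nabla u))\big)=\psi(x,u,\nabla u),
\end{equation}
where $A$ is a symmetric $(0,2)$-tensor and $n\ge2$ is allowed. The \emph{singular set} $\Sigma$ of $u$ is the complement of the largest open set on which $u$ is $C^2$. If $A$ and $\psi>0$ are smooth, then $u$ is smooth outside $\Sigma$ by elliptic regularity.

\begin{theorem}\label{thm-main}
Let $f$ be given by \eqref{sigmak}, and let $A$ and $\psi>0$ be locally $C^{1,1}$. For every locally Lipschitz viscosity solution of \eqref{hess},
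$$\dim_{\mathcal H}\Sigma\le n-\tfrac12.$$
\end{theorem}

\begin{remark}
No monotonicity or convexity of $A$ or $\psi$ is assumed. In particular we do not need the condition of Ma--Trudinger--Wang \cite{MTW}, which \eqref{conf} violates. We do not claim that $n-\frac12$ is optimal. The annulus shows that the bound in Theorem \ref{thm-conf} cannot be lowered below $n-1$, and whether $n-1$ is the true bound remains open. The bound in Theorem \ref{thm-main} cannot be lowered below $n-\frac23$; see Proposition \ref{example}.
\end{remark}

For general curvature functions we prove a qualitative statement.

\begin{theorem}\label{thm-null}
Suppose \eqref{struct} holds and $A$, $\psi>0$ are smooth. The singular set of every locally Lipschitz viscosity solution of \eqref{hess} has measure zero.
\end{theorem}

This applies to the cone excluded in \cite{Yu}.

\begin{corollary}\label{cor-einstein}
Let $(\bar M,g)$ be compact and connected with nonempty smooth boundary, and let $f$ satisfy \eqref{struct} with $\Gamma=\Gamma_n$. Then $M$ carries a complete locally Lipschitz conformal metric $\tilde g$ which, outside a closed null set, is smooth and satisfies $f(\lambda_{\tilde g}(G_{\tilde g}))=1$ and $G_{\tilde g}>0$.
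\end{corollary}

On $\mathbb S^2\times[0,1]$ the null set cannot be empty, by the Cartan--Hadamard obstruction described in \cite{Yu}.

Related results are known for equations whose solutions have a convexity property. Mooney \cite{Mo} proved $\mathcal H^{n-1}(\Sigma)=0$ for $\det D^2u=1$, and Hu \cite{Hu} obtained a codimension-one bound for convex solutions of the $k$-Hessian equation. For optimal transport maps, see De Philippis--Figalli \cite{DF} on the measure of the singular set and \cite{CLLLW} on its dimension. Solutions of \eqref{hess} need not have convex sections, and the equation has no affine invariance.

Our strategy has two parts. The first is a regularity criterion, Proposition \ref{criterion}. If $\nabla u$ oscillates by $\theta$ in a small ball, then the non-affine part of $A$ has size $\theta^2$. We show that an admissible barrier whose strictness is a little larger than $\theta^2$ gives smoothness where it lies above $u$. The underlying Pogorelov type estimate is not uniform in the approximation parameter, and we remove this defect by an iteration which first descends through the scales and then returns. The second part, Proposition \ref{barrier}, produces barriers from an obstacle problem. The divergence structure of $\sigma_k$ shows that they lie above $u$ except on a set of small measure.

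Section \ref{sec2} approximates $u$ by solutions of equations of fully uniform ellipticity. Section \ref{sec3} contains the interior estimates and the criterion, and Section \ref{sec4} the barriers. Theorem \ref{thm-main} is proved in Section \ref{sec5}. Theorem \ref{thm-null} and Corollary \ref{cor-einstein} are proved in Section \ref{sec6}.

\section{Approximation by equations of fully uniform ellipticity}\label{sec2}

\subsection{Preliminaries}
In this section $f$ satisfies \eqref{struct}. The theorems are local, so we work in a coordinate ball $B_{2R}$ centered at $0$, with $R\le1$. After the Christoffel symbols are absorbed into $A$, equation \eqref{hess} reads
\begin{equation}\label{local}
F(W[u])=\psi(x,u,Du),\qquad W[u]=D^2u+A(x,u,Du),
\end{equation}
where $F(X)=F_x(X)=f(\lambda_{g(x)}(X))$. We write $X\in\Gamma$ when $\lambda(X)\in\Gamma$. Concavity and homogeneity give
\begin{equation}\label{super}
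F(X+tI)\ge F(X)+ct\qquad\text{for }X\in\overline\Gamma,\ t\ge0.
\end{equation}

Let $L$ be the Lipschitz constant of $u$ on $\bar B_{2R}$. Test functions have gradient at most $L$ at the point of contact. We may therefore modify $A(x,z,p)$ and $\psi(x,z,p)$ outside $\{|z|\le\sup|u|+1,\ |p|\le L+1\}$ so that they are bounded in $C^{1,1}(B_{2R}\times\R\times\R^n)$ and $\psi\ge c_0>0$. The \emph{known data} are $n,f,L,c_0$, these $C^{1,1}$ norms, and the $C^4$ norms of $g$ and $g^{-1}$. Constants $C,c>0$ depend on the known data. The radius $R$ is fixed in Lemma \ref{approx}, and afterwards constants may depend on it.

For $0\le\tau\le1$ we use the regularization of \cite{GV},
$$f^\tau(\lambda)=f(\lambda+\tau\sigma_1(\lambda)\one),\qquad\Gamma^\tau=\{f^\tau>0\}.$$
Then $\Gamma\subseteq\Gamma^\tau\subseteq\Gamma_1$ and $f^\tau\ge f$. In $\Gamma^\tau$ the function $f^\tau$ is concave and homogeneous, and
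\begin{equation}\label{unif}
\sum_jf^\tau_j\ge1,\qquad f^\tau_i\ge\frac{\tau}{n+1}\sum_jf^\tau_j .
\end{equation}
The corresponding operator is denoted by $F^\tau$.

\begin{lemma}\label{solve}
Let $\tau>0$. Let $A,\psi$ be smooth and bounded in $C^1$, with $\inf\psi>0$. On a ball $B$, the equation $F^\tau(W[U])=\psi(x,U,DU)$ with smooth Dirichlet data has a solution $U\in C^\infty(B)\cap C^2(\bar B)$.
\end{lemma}

\begin{proof}
Let $a$ range over the derivatives of the function $X\mapsto f^\tau(\lambda_I(X))$ on its cone. For $t>0$ the number $\inf_a(\tr(aX)-t)/\tr a$ is the unique $s$ with $f^\tau(\lambda_I(X-sI))=t$. So the equation is equivalent to
$$\inf_a\frac{\tr(a\,g^{-1/2}W[U]g^{-1/2})-\psi(x,U,DU)}{\tr a}=0.$$
Replacing $U$ by a given $V\in C^{1,\alpha}(\bar B)$ inside $A$ and $\psi$, we get a Bellman equation $\inf_a(\tilde a^{ij}(x)D_{ij}U+h_a(x))=0$. It is uniformly elliptic by \eqref{unif}, and its coefficients are bounded in $C^\alpha$ uniformly in $a$. By Safonov's theorem \cite{Saf}, for small $\alpha$ the Dirichlet problem for such an equation has a unique solution in $C^{2,\alpha}(\bar B)$, with norm at most $C(1+\sup_a\|h_a\|_{C^\alpha})$.

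Thus $\|U\|_{C^{2,\alpha}}\le C(1+\|V\|_{C^{1,\alpha}})$, while $\|U\|_{C^0}\le C$ by the maximum principle. Here $C$ is independent of $V$. By interpolation, the compact continuous map $V\mapsto U$ preserves a large ball of $C^{1,\alpha}(\bar B)$, so it has a fixed point. Schauder theory gives interior smoothness.
\end{proof}

\subsection{Convergence of the approximate solutions}
We double variables as in \cite{CIL}, using the following computation to handle the variable metric. Suppose $|x-\xi|\le2L\kappa$ and put $P=g(x)^{-1/2}g(\xi)^{1/2}$. Then $|P-I|\le C\kappa$ and $F_\xi(P^TXP)=F_x(X)$. If $\Psi$ is $C^2$ and $D\Psi(x)=\pm(x-\xi)/\kappa$, then
\begin{equation}\label{test}
\varphi(\xi')=\Psi(x')\mp\frac{|x'-\xi'|^2}{2\kappa},\qquad x'=x+P(\xi'-\xi),
\end{equation}
satisfies
$$D\varphi(\xi)=D\Psi(x),\qquad D^2\varphi(\xi)=P^TD^2\Psi(x)P+O(\kappa).$$

Choose smooth $A^\tau$ and $\psi^\tau\ge c_0$ within $\tau$ of $A$ and $\psi$, with $C^2$ norms bounded independently of $\tau$. Define $W^\tau$ using $A^\tau$. Lemma \ref{solve} gives $u^\tau$ with
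\begin{equation}\label{utau}
F^\tau(W^\tau[u^\tau])=\psi^\tau(x,u^\tau,Du^\tau)\ \text{ in }B_R,\qquad|u^\tau-u|\le\tau\ \text{ on }\partial B_R.
\end{equation}

\begin{lemma}\label{approx}
If $R$ is small in terms of the known data, then $|u^\tau-u|\le C\sqrt\tau$ in $B_R$ for all small $\tau$.
\end{lemma}

\begin{proof}
Suppose $m=\max(u-u^\tau)>4\tau$. Then $u-u^\tau+m|x|^2/(2R^2)$ attains its maximum at an interior point, where $0<u-u^\tau\le m$. Up to a constant, $\varphi=u^\tau-m|x|^2/(2R^2)$ touches $u$ from above there, and
$$W[\varphi]\le W^\tau[u^\tau]-(mR^{-2}-CmR^{-1})I.$$
The two equations and \eqref{super} give $cmR^{-2}\le CmR^{-1}$, which is false for small $R$.

For the other inequality let $\kappa=\sqrt\tau$, and let $m$ be the maximum of $u^\tau(x)-u(\xi)-|x-\xi|^2/(2\kappa)$ on $\bar B_R\times\bar B_{2R}$. Suppose $m>4(1+L^2)\kappa$. Put $\Psi=u^\tau+m|x|^2/(2R^2)$, and let $(x,\xi)$ maximize $\Psi(x)-u(\xi)-|x-\xi|^2/(2\kappa)$. Then $|x-\xi|\le2L\kappa$, both points are interior, and $0<u^\tau(x)-u(\xi)\le2m$. Moreover
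$$D\Psi(x)=(x-\xi)/\kappa,\qquad D^2\Psi(x)\le I/\kappa,$$
so that $\tau\tr_gW^\tau[u^\tau](x)\le C\kappa$. Up to a constant, the function \eqref{test} with the upper sign touches $u$ from below at $\xi$. It satisfies
$$P^{-T}W[\varphi](\xi)P^{-1}\ge\big(W^\tau[u^\tau]+\tau(\tr_gW^\tau[u^\tau])g\big)(x)+(mR^{-2}-CmR^{-1})I.$$
Again $cmR^{-2}\le CmR^{-1}$, a contradiction.
\end{proof}

The tensor $W[u^\tau]$ need not lie in $\Gamma$. For integral estimates we use a second approximation.

\begin{lemma}\label{smoothing}
For small $\varepsilon>0$ there is $\tilde u\in C^\infty(\bar B_R)$ such that $|\tilde u-u|\le\varepsilon$, the vector $D\tilde u(x)$ lies in the closed convex hull of $Du(B_\varepsilon(x))$, and
\begin{equation}\label{subsol}
F_x\Big(W[\tilde u]+\big(\varepsilon+C(\osc_{B_\varepsilon(x)}Du)^2\big)I\Big)\ge c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_\kappa(y)=\max_\xi\{u(\xi)-|y-\xi|^2/(2\kappa)\}$. Then $D^2u_\kappa\ge-I/\kappa$ as a measure, and $u_\kappa$ is twice differentiable at almost every $y$. At such a point, with maximizer $\xi$, let $\Psi$ be a quadratic polynomial touching $u_\kappa$ from above. The function \eqref{test} with the lower sign touches $u$ from above at $\xi$. Hence $Du_\kappa(y)$ lies in the closed convex hull of the values of $Du$ near $\xi$, and
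$$F_y(X(y))\ge c_0,\qquad X(y):=W[u_\kappa](y)+C\kappa I.$$

Let $|x-y|\le\kappa^2$. By the min-max principle, the ordered eigenvalues of $X(y)$ with respect to $g(x)$ and $g(y)$ differ by factors $1+O(\kappa^2)$. Since $X(y)\ge-CI/\kappa$,
$$\lambda_{g(x)}(X(y))\ge(1-C\kappa^2)\lambda_{g(y)}(X(y))-C\kappa\one .$$
Therefore $F_x(X(y)+C\kappa I)\ge c_0$.

Let $\tilde u$ be the mollification of $u_\kappa$ at scale $\kappa^2$, and average the last inequality in $y$. The set $\{F_x\ge c_0\}$ is convex, and the singular part of $D^2u_\kappa$ is nonnegative. By Taylor's formula in $p$, the average of $A(y,u_\kappa,Du_\kappa)$ differs from $A(x,\tilde u,D\tilde u)$ by at most $C\kappa^2+C(\osc Du_\kappa)^2$. The lemma follows for small $\kappa$.
\end{proof}

Suppose $\Gamma\ne\Gamma_1$. Then $|\lambda|\le C\sigma_1(\lambda)$ on $\Gamma$. Otherwise $\overline\Gamma$ would contain a nonzero vector with $\sigma_1=0$, and its permutations would generate the whole hyperplane $\{\sigma_1=0\}$ as a convex cone. Since $D^2\tilde u+CI\in\Gamma$, we get $|D^2\tilde u|\le C(\tr_gD^2\tilde u+C)$. Integrating by parts and letting $\varepsilon\to0$, we see that $D^2u$ is a Radon measure in $B_R$. We put
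\begin{equation}\label{mu}
\mu=|D^2u|+dx .
\end{equation}

\section{Interior estimates and a regularity criterion}\label{sec3}

For a smooth solution $U$ of $F^\tau(W[U])=\psi$ we write
$$W=W[U]=\nabla^2U+A'(x,U,\nabla U),$$
so that $A'-A$ is linear in $p$. Subscripts denote covariant derivatives. Let $F^{ij}=\partial F^\tau/\partial W_{ij}$, $\cF=F^{ij}g_{ij}\ge1$, and
$$\cL v=F^{ij}v_{ij}+(F^{ij}A'_{ij,p_l}-\psi_{p_l})v_l .$$
At a given point we use an orthonormal frame in which $W$ is diagonal, with $\lambda_1\ge\dots\ge\lambda_n$. Then $F^{11}\le\dots\le F^{nn}$, so $F^{nn}\ge\cF/n$. Also $|\lambda_i|\le n\lambda_1$.

\subsection{Interior gradient estimate}
The next lemma adapts the argument of \cite{Tr,CW}. It holds for every $f$ satisfying \eqref{struct}.

\begin{lemma}\label{grad}
Let $0\le\tau\le1$ and $r\le1$. Let $U$ be a smooth solution in $\bar B_r(x_0)$ of
$$F^\tau(W[U])=\psi(x,U,DU)+\omega(U-\Phi)>0,$$
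where $A,\psi,\omega,\Phi$ are smooth and $\omega'\ge0$. If $\ell$ is affine and $|D\ell|\le L+1$, then
$$\sup_{B_{r/2}(x_0)}|D(U-\ell)|\le C\Big(\frac1r\osc_{B_r(x_0)}(U-\ell)+r+\sup_{B_r(x_0)}|D(\Phi-\ell)|\Big).$$
The constant depends only on $n,L,g$ and the $C^1$ norms of $A$ and $\psi$. If $\omega=0$, the last term can be omitted.
\end{lemma}

\begin{proof}
Subtracting $\ell$, we may assume $\ell=0$. Put $w=|\nabla U|$, $m=\osc U+r^2$, and
$$\eta=1-\frac{|x-x_0|^2}{r^2},\qquad\phi(t)=-\frac14\log(2m+\inf U-t).$$
Then $\frac1{8m}\le\phi'(U)\le\frac1{4m}$ and $\phi''=4\phi'^2$. Consider a maximum point of $\eta we^{\phi(U)}$. It suffices to reach a contradiction if at this point $w\ge|\nabla\Phi|$ and $\eta w\ge Nm/r$, with $N$ large. Since $m\ge r^2$, these assumptions give
\begin{equation}\label{large}
\frac1{r\eta}\le\frac w{Nm},\qquad 1+w\le\frac{2w^2}{Nm},\qquad w\ge m .
\end{equation}

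Differentiate the equation. The term $\omega'(w^2-\langle\nabla\Phi,\nabla U\rangle)$ is nonnegative, so
$$\tfrac12\cL w^2\ge\sum_{i,l}F^{ii}U_{il}^2-C(w+w^2)\cF,\qquad\cL U\ge-C(1+w)\cF.$$
At the maximum point $w_i/w=-\eta_i/\eta-\phi'U_i$, and therefore
$$2F^{ii}w_i^2/w^2\le\phi''F^{ii}U_i^2+C(r\eta)^{-2}\cF.$$
Now $\cL(\log w+\log\eta+\phi)\le0$ and \eqref{large} yield
\begin{equation}\label{g1}
\frac1{w^2}\sum_{i,l}F^{ii}U_{il}^2\le C\Big(\frac1{(r\eta)^2}+\frac{1+w}m\Big)\cF\le\frac{Cw^2}{Nm^2}\cF .
\end{equation}

Choose $i$ with $|U_i|\ge w/\sqrt n$. From $\sum_lU_{il}U_l=-w^2(\eta_i/\eta+\phi'U_i)$ and \eqref{large} we get $\lambda_i\le-\frac12\phi'w^2+C(1+w)$. Hence
$$U_{nn}\le\lambda_n+C(1+w)\le-\frac{w^2}{32m}.$$
As $F^{nn}\ge\cF/n$, this contradicts \eqref{g1} for large $N$.
\end{proof}

\begin{corollary}\label{gradu}
If $B_r(x)\Subset B_R$ and $\ell$ is affine with $|D\ell|\le L$, then
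\begin{equation}\label{L1}
\sup_{B_{r/2}(x)}|D(u-\ell)|\le C\Big(r^{-n-1}\int_{B_r(x)}|u-\ell|+r\Big).
\end{equation}
If $\Gamma\neq\Gamma_1$, then also
\begin{equation}\label{oscmu}
\osc_{B_{r/2}(x)}Du\le Cr^{1-n}\mu(B_r(x)).
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{approx}, the estimate of Lemma \ref{grad} with $\omega=0$ holds for $u$. Let $v=u-\ell$ and $d(y)=r-|y-x|$, and let $y$ maximize $d^n|v|$. With $d=d(y)$, we have $|v|\le2^n|v(y)|$ in $B_{d/2}(y)$. Thus $|Dv|\le C(|v(y)|/d+r)$ in $B_{d/4}(y)$. Averaging over $B_{cd}(y)$ with $c$ small gives
$$d^n|v(y)|\le C\int_{B_r(x)}|v|+Cr^{n+2}.$$
This bounds $v$ in $B_{3r/4}(x)$, and the gradient estimate gives \eqref{L1}. For \eqref{oscmu}, let $D\ell$ be the mean of $Du$ and apply the Poincar\'e inequality twice.
\end{proof}

\subsection{Interior estimates for second derivatives}
From here until the end of Section \ref{sec5}, $f$ is given by \eqref{sigmak}. The inequality $\lambda_1\,\partial\sigma_k/\partial\lambda_1\ge c(n,k)\sigma_k$ in $\Gamma_k$ (see \cite{CW}) and \eqref{unif} imply
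\begin{equation}\label{good}
F^{ii}\lambda_i^2\ge c\psi\lambda_1+c\tau\lambda_1^2\cF .
\end{equation}
The following computation is that of Chou--Wang \cite{CW} and Sheng--Urbas--Wang \cite{SUW}. We need exponents $\beta$ close to $1$, and we must keep track of the size of the gradient.

\begin{lemma}\label{pog}
Fix $1<\beta\le2$. There is $a\in(0,1)$ with the following property. Let $A,\psi$ be smooth, let $U$ be a smooth solution of $F^\tau(W[U])=\psi(x,U,DU)>0$, and let $v>0$ be $C^2$. Assume $|\nabla U|,|\nabla v|\le\theta\le1$. Suppose that
$$H=v^\beta\lambda_1\Big(1-\frac{|\nabla U|^2}{2\theta^2}\Big)^{-a}$$
has a local maximum at a point where $\lambda_1\ge1$ and $v\lambda_1\ge C\theta^2$. Then at this point
\begin{equation}\label{pogineq}
\frac{\beta\cL v}v+\frac c{\theta^2}\big(\psi\lambda_1+\tau\lambda_1^2\cF\big)\le\Big(\frac1{\theta^2}+\iota\lambda_1\Big)(C\cF+C_\psi).
\end{equation}
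Here $\iota=1$ in general, and $\iota=0$ if $A=0$ and $\psi$ is independent of $p$. The constants $c,C$ depend only on $n,\beta,g,\|A\|_{C^2}$, while $C_\psi$ depends also on $\|\psi\|_{C^2}$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ with $(1+\epsilon)/\beta\le1-6\epsilon$, and let $a=\epsilon/(1+\epsilon)$. Put $G=|\nabla U|^2/(2\theta^2)$ and $\phi(G)=-a\log(1-G)$. Then $a\le\phi'\le2a$ and $\phi''=(1+\epsilon^{-1})\phi'^2$.

Extend the frame by radial parallel transport and replace $\lambda_1$ by $W_{11}$. At the maximum point,
\begin{equation}\label{crit}
Y_i:=\frac{W_{11,i}}{\lambda_1}=-\frac{\beta v_i}v-\phi'G_i,
\end{equation}
\begin{equation}\label{second}
0\ge\frac{\cL W_{11}}{\lambda_1}+\frac{\beta\cL v}v+\phi'\cL G+F^{ii}\Big(\phi''G_i^2-Y_i^2-\frac{\beta v_i^2}{v^2}\Big).
\end{equation}

\subsubsection*{Step 1. Differentiation of the equation}
We have $|\nabla^2U|\le C\lambda_1$. The Ricci identities give
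$$U_{11ii}=U_{ii11}+O(\lambda_1),\qquad U_{lii}=W_{ii,l}+O(\lambda_1),\qquad W_{1i,1}=W_{11,i}+O(\lambda_1).$$
Also $\nabla_{ii}A'_{jj}=A'_{jj,p_l}U_{lii}+O(\lambda_1+\iota\lambda_1^2)$, and likewise for $\psi$. Differentiating the equation once and twice, we obtain
\begin{equation}\label{diff}
\begin{aligned}
\theta^2\cL G&\ge\tfrac12F^{ii}\lambda_i^2-C\cF-C_\psi,\\
\cL W_{11}&\ge-F^{ij,lm}W_{ij,1}W_{lm,1}-(\lambda_1+\iota\lambda_1^2)(C\cF+C_\psi).
\end{aligned}
\end{equation}

\subsubsection*{Step 2. The third order terms}
Let $J=\emptyset$ if $\lambda_n\le-\epsilon\lambda_1$, and let $J=\{i:\epsilon F^{ii}>F^{11}\}$ otherwise. In both cases
$$\sum_{i\notin J}F^{ii}\le C\lambda_1^{-2}\sum_iF^{ii}\lambda_i^2 .$$
For $i\notin J$ we use \eqref{crit} in the form
$$Y_i^2+\beta v_i^2/v^2\le\phi''G_i^2+C\theta^2/v^2.$$
For $i\in J$ we use it in the form
$$Y_i^2+\frac{\beta v_i^2}{v^2}=Y_i^2+\frac{(Y_i+\phi'G_i)^2}\beta\le(2-6\epsilon)Y_i^2+\phi''G_i^2 .$$
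If $i\in J$, then $0<\lambda_1-\lambda_i\le(1+\epsilon)\lambda_1$. By concavity and the formula for the second derivative of a symmetric function of eigenvalues,
\begin{align*}
-\frac1{\lambda_1}F^{ij,lm}W_{ij,1}W_{lm,1}&\ge\frac2{\lambda_1}\sum_{i\in J}\frac{F^{ii}-F^{11}}{\lambda_1-\lambda_i}W_{1i,1}^2\\
&\ge\frac{2(1-\epsilon)^2}{1+\epsilon}\sum_{i\in J}F^{ii}Y_i^2-C\cF .
\end{align*}
The last coefficient is at least $2-6\epsilon$.

\subsubsection*{Step 3. Conclusion}
Inserting these inequalities and \eqref{diff} in \eqref{second} gives
$$\frac{\beta\cL v}v+\Big(\frac a{2\theta^2}-\frac{C\theta^2}{v^2\lambda_1^2}\Big)F^{ii}\lambda_i^2\le\Big(\frac1{\theta^2}+\iota\lambda_1\Big)(C\cF+C_\psi).$$
When $v\lambda_1/\theta^2$ is large, \eqref{pogineq} follows from \eqref{good}.
\end{proof}

The term $\lambda_1\cF$ in \eqref{pogineq} is what allows singularities. We control it by raising a barrier continuously from below.

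\begin{lemma}\label{gap}
For each $0<\gamma\le\frac12$ there is $C_*$ with the following property. Let $B\Subset B_R$ be a ball, $b\in C^2(\bar B)$, and $v=b-u^\tau$. Let $\ell$ be affine with $|D\ell|\le L+1$. Suppose $v\le0$ on $\partial B$, and in $B$
$$W[b]-\delta I\in\overline\Gamma,\qquad|D(u^\tau-\ell)|\le\theta,\qquad|D(b-\ell)|\le\theta,\qquad v\le h,$$
for positive numbers $\delta,\theta,h$. Put $\Lambda=\min\{\tau^{-1},\,1+\sup_B|D^2u^\tau|\}$, and assume
\begin{equation}\label{hyp}
\tau\le\theta^2,\qquad C_*h\le\delta\theta^2,\qquad C_*\theta^2\Lambda^\gamma\le\delta\le1 .
\end{equation}
Then $|D^2u^\tau|\le C_*\theta^2h/v^2$ in $\{v>0\}$.
\end{lemma}

\begin{proof}
We may assume $\ell=0$. By concavity $F^{ij}X_{ij}\ge0$ for $X\in\overline\Gamma$, and by homogeneity $F^{ij}W^\tau[u^\tau]_{ij}=\psi^\tau$. Taylor's formula for $A^\tau$ and \eqref{hyp} therefore give, in $\{v>0\}$,
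$$\cL v\ge F^{ij}\big(W[b]-W^\tau[u^\tau]\big)_{ij}-C(\tau+h+\theta^2)\cF-C\ge c\delta\cF-C .$$

Let $\beta=1/(1-\gamma)$, and for $0\le t\le h$ define
$$Q(t)=\theta^{-2}h^{1-\beta}\max_{\bar B}\,(v-t)_+^\beta\lambda_1 .$$
This function is continuous and $Q(h)=0$. We show that it omits a large value $C_0$, chosen before $C_*$. Then $Q(0)<C_0$, and the lemma follows because $\beta\le2$ and $\theta^2\ge h$.

Suppose $Q(t)=C_0$ and put $\tilde v=v-t$. Apply Lemma \ref{pog} to $u^\tau$ and $\tilde v$, with $C\theta$ in place of $\theta$. The last factor in $H$ lies in $[1,2]$. So at a maximum point of $H$ in $\{\tilde v>0\}$,
$$\tfrac12C_0\theta^2h^{\beta-1}\le\tilde v^\beta\lambda_1\le C_0\theta^2h^{\beta-1}.$$
In particular $\tilde v\lambda_1\ge\frac12C_0\theta^2$ and $\lambda_1\ge1$. Inequality \eqref{pogineq} reads
$$\frac{c\delta\cF-C}{\tilde v}+\frac c{\theta^2}(\lambda_1+\tau\lambda_1^2\cF)\le C\Big(\frac1{\theta^2}+\lambda_1\Big)\cF .$$
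The term $c\lambda_1/\theta^2$ absorbs $C/\tilde v$, and $\delta/\tilde v\ge C_*\theta^{-2}$. Hence
$$\frac\delta{\tilde v}+\frac{\tau\lambda_1^2}{\theta^2}\le C\lambda_1 .$$
It follows that $\lambda_1\le C/\tau$, and so $\lambda_1\le C\Lambda$. It also follows that
$$\delta\le C\tilde v\lambda_1=C(\tilde v^\beta\lambda_1)^{1-\gamma}\lambda_1^\gamma\le CC_0\theta^2\Big(\frac{h\Lambda}{\theta^2}\Big)^\gamma\le CC_0\theta^2\Lambda^\gamma .$$
This contradicts \eqref{hyp} if $C_*$ is large.
\end{proof}

\subsection{The regularity criterion}
Because of the factor $\Lambda^\gamma$, we cannot let $\tau\to0$ in Lemma \ref{gap}. Instead we use each approximate solution as a barrier for the later ones.

\begin{proposition}\label{criterion}
Given $0<\alpha\le\frac14$ and $N\ge1$, the following holds when $r$ is small in terms of $\alpha$, $N$, $R$ and the known data. Suppose $|Du|\le Nr^{1/2+\alpha}$ in $B_{8r}$. Let $b\in C^2(\bar B_{4r})$ satisfy $b\le u-r^3$ on $\partial B_{4r}$, and in $B_{4r}$
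$$W[b]-rI\in\overline\Gamma,\qquad|Db|\le Nr^{1/2+\alpha},\qquad b\le u+Nr^3 .$$
If $x_0\in B_{2r}$ and $b(x_0)\ge u(x_0)+r^3$, then $x_0\notin\Sigma$.
\end{proposition}

\begin{proof}
Put $m=k+3$, and for $j\ge0$ let
$$K_j=r^{-2m^j},\qquad\rho_j=K_j^{-m}=K_{j+1}^{-1},\qquad\tau_j=\rho_j^8,\qquad u_j=u^{\tau_j}.$$
By Lemma \ref{approx}, $|u_j-u|\le C\rho_j^4$.

\subsubsection*{Step 1. The initial bound}
Lemma \ref{grad} gives $|Du_0|\le CNr^{1/2+\alpha}$ in $B_{4r}$. Apply Lemma \ref{gap} with
$$\theta=CNr^{1/2+\alpha},\qquad\delta=r,\qquad h=2Nr^3,\qquad\gamma=\alpha/(16m).$$
Since $\Lambda^\gamma\le\tau_0^{-\gamma}=r^{-\alpha}$, condition \eqref{hyp} holds for small $r$. In $B_{r^3}(x_0)$ we have $b-u_0\ge r^3/2$. Hence
\begin{equation}\label{start}
|D^2u_0|\le C(\alpha,N)\,r^{2\alpha-2}\le K_0\qquad\text{in }B_{r^3}(x_0).
\end{equation}

\subsubsection*{Step 2. Passing between scales}
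We claim the following.

\emph{Let $J>j$, and suppose $|D^2u_j|\le K_j$ in $B_{2\rho_j}(x)\subset B_{4r}$. Suppose also that either $J=j+1$, or $|D^2u_J|\le K_{j+2}$ in $B_{2\rho_j}(x)$. Then $|D^2u_J(x)|\le K_{j+1}$.}

Write $K=K_j$, $\rho=\rho_j$, $\tau=\tau_j$, and set
$$\delta=K^{-k},\qquad h=\delta\rho^2,\qquad\hat b(y)=u_j(y)+\delta\big(\tfrac12\rho^2-|y-x|^2\big).$$
The tensor $X=W^\tau[u_j]+\tau(\tr_gW^\tau[u_j])g$ lies in $\Gamma_k$, with $\sigma_k(\lambda(X))\ge c$ and $|X|\le CK$. As $\Gamma_k$ is a component of $\{\sigma_k>0\}$, it follows that $X-cK^{1-k}I\in\Gamma_k$. In $B_\rho(x)$ we have $W[\hat b]-\delta I\ge X-C(\delta+\tau K)I$, so $W[\hat b]-\delta I\in\Gamma_k$.

Since $\rho^4$ is much smaller than $h$, the function $v=\hat b-u_J$ satisfies $v\le h$ in $B_\rho(x)$, $v\le0$ on $\partial B_\rho(x)$, and $v(x)\ge h/4$. Let $\ell$ be the tangent affine function of $u_j$ at $x$. Then $|D\ell|\le L+CK\rho\le L+1$, and $|u_J-\ell|\le CK\rho^2$ in $B_{2\rho}(x)$. By Lemma \ref{grad}, the gradients of $u_J-\ell$ and $\hat b-\ell$ are at most $\theta=CK\rho$ in $B_\rho(x)$.

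Apply Lemma \ref{gap} to $u_J$ and $\hat b$, with $\gamma=1/(8m)$. Under either hypothesis $\Lambda\le\rho^{-8m}$. Therefore
$$\theta^2\Lambda^\gamma\le CK^2\rho=C\delta/K,\qquad h\le\delta\theta^2/K^2 ,$$
and \eqref{hyp} holds because $K\ge r^{-2}$ is large. We conclude that
$$|D^2u_J(x)|\le C\theta^2/h\le CK^{k+2}\le K^m=K_{j+1}.$$

\subsubsection*{Step 3. Descending and returning}
We have $2\sum_j\rho_j\le r^3/4$. Starting from \eqref{start}, use the claim with $J=j+1$ for $j=0,1,\dots$, losing $2\rho_j$ in the radius each time. This gives
$$|D^2u_j|\le K_j\quad\text{in }B_{3r^3/4}(x_0)\quad\text{for all }j .$$
Now fix $J\ge2$, and use the second alternative of the claim for $j=J-2,J-3,\dots,0$. Each step improves the bound for $|D^2u_J|$ from $K_{j+2}$ to $K_{j+1}$. Thus
$$|D^2u_J|\le K_1\quad\text{in }B_{r^3/2}(x_0)\quad\text{for all }J\ge2 .$$
In this ball the equations \eqref{utau} are now concave and uniformly elliptic at $u_J$, with bounds independent of $J$. The Evans--Krylov estimate \cite[Theorem 17.14]{GT} bounds a H\"older norm of $D^2u_J$ near $x_0$. Hence $u=\lim u_J$ is $C^2$ near $x_0$.
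\end{proof}

\section{Construction of local barriers}\label{sec4}

In this section only the coordinate Hessian appears. We write
$$\sigma_j[w]=\sigma_j(\lambda_g(D^2w)),\qquad\cM[w]=\sum_{j=0}^{k-1}\sigma_j[w],\qquad\sigma_0=1 .$$
The next lemma is an inequality of Chern--Levine--Nirenberg type. For the Euclidean metric such inequalities underlie the theory of Hessian measures \cite{TW}.

\begin{lemma}\label{cln}
Let $w,b$ be smooth in $B_{4r}$, with $D^2w,D^2b\in\overline\Gamma_k$ and $|b-w|\le\delta r^2$. Let $\eta(x)=\eta_0(x/r)$, where $\eta_0\in C_c^\infty(B_4)$. Then
$$\Big|\int\eta\,(\sigma_j[b]-\sigma_j[w])\,dx\Big|\le C\delta\int_{B_{4r}}\cM[w]\,dx,\qquad1\le j\le k,$$
where $C$ depends on $n$, $g$, $\eta_0$ and an upper bound for $\delta$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Gamma_k$ be in decreasing order and let $1\le l<k$. Deleting an entry maps $\Gamma_{i+1}$ into $\Gamma_i$. By induction this gives $\sigma_l(\lambda)\ge\lambda_1\cdots\lambda_l$. It also gives $\lambda_l+\dots+\lambda_n>0$, so $|\lambda_i|\le n\lambda_l$ for $i\ge l$. Hence every minor of order $l$ of a matrix $X\in\overline\Gamma_k$ is bounded by $C\sigma_l(\lambda_g(X))$.

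By the Cauchy--Binet formula,
$$\sigma_j(\lambda_g(X))=\sum_{|I|=|J|=j}a^{IJ}(x)\det X_{IJ},$$
where the $a^{IJ}$ are minors of $g^{-1}$. Put $w_t=w+t(b-w)$, and let $C^{pq}_{IJ}$ be the derivative of $\det X_{IJ}$ with respect to $X_{pq}$ at $X=D^2w_t$. These cofactors are divergence free in $p$ and in $q$. Two integrations by parts give
$$\frac d{dt}\int\eta\,\sigma_j[w_t]=\sum_{I,J}\int(b-w)\,C^{pq}_{IJ}\,D_{pq}(\eta a^{IJ}).$$
The right side is bounded by $C\delta\int_{\operatorname{supp}\eta}\sigma_{j-1}[w_t]$. This proves the case $j=1$. For $j>1$, the case $j-1$, applied to $w$ and $w_t$ with a larger cutoff, bounds the last integral by $C\int_{B_{4r}}\cM[w]$.
\end{proof}

\begin{proposition}\label{barrier}
There is $N_0$, depending on the known data, with the following property. Let $N_0r\le\theta\le1/N_0$ and $0<\delta\le1$. Let $w\in C^\infty(\bar B_{8r})$ satisfy $F(D^2w)\ge c_0$ and $|Dw|\le\theta$. Then there is $b\in C^\infty(\bar B_{4r})$ such that:
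\begin{enumerate}
\item $D^2b\in\Gamma_k$, $|Db|\le C\theta$ and $w\le b\le w+2\delta r^2$ in $B_{4r}$, and $b\le w+r^3$ on $\partial B_{4r}$.
\item Let $0<s\le\delta^{1/2}r$, and let $E\subset B_r$ be an $s$-separated set with
$$\osc_{B_s(x)}Dw\le\frac{\delta r^2}s,\qquad b(x)\le w(x)+\frac{\delta r^2}4\qquad\text{for all }x\in E.$$
Then $\#E\le C\delta s^{-n}\int_{B_{4r}}\cM[w]\,dx$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $w(0)=0$. We use an obstacle problem with an exponential penalty, as Berman \cite{Be} did for the complex Monge--Amp\`ere equation.

\subsubsection*{Step 1. The penalized problem}
Fix a smooth convex function $\chi$ on $[0,8]$ with $\chi=0$ on $[0,6]$ and $\chi(7)=70$. Fix $\eta_0\in C_c^\infty(B_3)$ with $0\le\eta_0\le1$ and $\eta_0=1$ in $B_2$. Define
$$\underline w=w+\theta r\chi(|x|/r),\qquad\Phi=\underline w+\delta r^2\eta_0(x/r).$$
Choose $C_1$ such that $D^2\Phi+\delta I\le D^2\underline w+C_1\delta I$, and put
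$$T=F(D^2\underline w+C_1\delta I)\ge c_0,\qquad\bar b=\Phi+\epsilon\log(T/c_0).$$
Take $\epsilon>0$ so small that
$$\bar b\le\Phi+\min\{r^3,\delta r^2\},\qquad D^2\bar b\le D^2\Phi+\tfrac12\delta I,\qquad e^{-\delta r^2/(2\epsilon)}\le\tfrac12 .$$

Let $\omega$ be smooth, strictly increasing and bounded in $C^2$, with $\inf\omega>0$ and $\omega(t)=c_0e^{t/\epsilon}$ for $|t|\le\delta r^2$. By Lemma \ref{solve} we can solve
$$F^\tau(D^2b^\tau)=\omega(b^\tau-\Phi)\ \text{ in }B_{8r},\qquad b^\tau=\underline w\ \text{ on }\partial B_{8r}.$$
We have $F^\tau(D^2\underline w)\ge c_0\ge\omega(\underline w-\Phi)$. For small $\tau$ we also have $F^\tau(D^2\bar b)\le T=\omega(\bar b-\Phi)$. The maximum principle gives
\begin{equation}\label{sandwich}
\underline w\le b^\tau\le\bar b,\qquad\text{and hence}\qquad F^\tau(D^2b^\tau)\le T .
\end{equation}

\subsubsection*{Step 2. The limit $\tau\to0$}
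By Lemma \ref{grad}, $|Db^\tau|\le C\theta$ in $B_{7r}$, with $C$ independent of $\epsilon$. The function
$$v=\theta r\big(10+|x|^2/r^2\big)-b^\tau$$
is at least $2\theta r$ in $B_{6r}$, at most $C\theta r$ in $B_{7r}$, and negative on $\partial B_{7r}$. Here $\cL=F^{ij}D_{ij}$, so in $B_{7r}\cap\{v>0\}$
$$\frac{\cL v}v\ge\frac{c\cF}{r^2}-\frac{\sup\omega}v .$$

Apply Lemma \ref{pog} in this set, with $\beta=2$, $\iota=0$ and $C\theta$ in place of $\theta$. If $N_0$ is large, the term $c\cF/r^2$ absorbs $C\cF/\theta^2$. Then \eqref{pogineq} bounds $v\lambda_1$ at the maximum point of $H$, independently of $\tau$. So $D^2b^\tau$ is bounded in $B_{6r}$ as $\tau\to0$. By the Evans--Krylov and Schauder estimates, a subsequence converges smoothly in $B_{5r}$ to a solution $b$ of $F(D^2b)=\omega(b-\Phi)$. The bounds \eqref{sandwich} persist, and (1) follows.

\subsubsection*{Step 3. The measure estimate}
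By \eqref{sandwich}, $\sigma_k[b]\le\sigma_k[w]+C\delta\cM[w]$ in $B_{4r}$. On the set
$$V=\{x\in B_{2r}:\ b<w+\tfrac12\delta r^2\}$$
we have $F(D^2b)\le c_0/2$, and so $\sigma_k[w]-\sigma_k[b]\ge c$. Lemma \ref{cln} gives
\begin{equation}\label{measure}
c|V|\le\int\eta\,(\sigma_k[w]-\sigma_k[b])+C\delta\int_{B_{4r}}\cM[w]\le C\delta\int_{B_{4r}}\cM[w].
\end{equation}

Let $x\in E$, and let $\ell$ be the tangent affine function of $w$ at $x$. In $B_s(x)$ we have $\Phi=w+\delta r^2$, $|D(\Phi-\ell)|\le\delta r^2/s$ and $|b-\ell|\le3\delta r^2$. Lemma \ref{grad} gives $|D(b-w)|\le C\delta r^2/s$ in $B_{s/2}(x)$. Hence $B_{cs}(x)\subset V$ for some $c\le\frac12$. These balls are disjoint, and (2) follows from \eqref{measure}.
\end{proof}

\section{The Hausdorff dimension of the singular set}\label{sec5}

\subsection{Proof of Theorem \ref{thm-main}}
It suffices to estimate $\Sigma\cap B_{R/4}$. Fix $0<\alpha\le\frac14$. With $\mu$ as in \eqref{mu} and $t_0>0$ small, let
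$$Z=\{x\in\Sigma\cap B_{R/4}:\ \mu(B_t(x))\le t^{n-\frac12+\alpha}\text{ for all }0<t\le t_0\}.$$
At a point of $\Sigma\cap B_{R/4}$ which lies in none of these sets, the upper $(n-\frac12+\alpha)$-density of $\mu$ is bounded below. By the Vitali covering lemma, such points form a set of finite $\mathcal H^{n-\frac12+\alpha}$-measure. Since $\alpha$ is arbitrary, it is enough to prove $\dim_{\mathcal H}Z\le n-\frac12$.

Let $r$ be small, let $s=r^2$, and let $E\subset Z$ be a maximal $2s$-separated set. We shall prove
\begin{equation}\label{count}
\#E\le Crs^{-n}=Cs^{\frac12-n},
\end{equation}
which gives the required bound.

\subsubsection*{Step 1. Reductions}
At most $Crs^{-n}$ points $x\in E$ satisfy $\mu(B_{8s}(x))>s^n/r$, and we discard them. At the remaining points \eqref{oscmu} gives
\begin{equation}\label{smallscale}
\osc_{B_{4s}(x)}Du\le Cs/r=Cr .
\end{equation}
Let $\{z_i\}$ be a maximal $(r/2)$-separated subset of $Z$, and put $E_i=E\cap B_{r/2}(z_i)$. These sets cover $E$. By \eqref{oscmu} and the definition of $Z$,
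\begin{equation}\label{largescale}
\osc_{B_{10r}(z_i)}Du\le Cr^{1/2+\alpha}.
\end{equation}

Let $\tilde u$ be given by Lemma \ref{smoothing} with $\varepsilon=r^3$. Put $\hat u=\tilde u+C|x|^2$, with $C$ large, so that $D^2\hat u\in\Gamma_k$. Lemma \ref{cln}, applied to $0$ and $\hat u$ in $B_R$, gives
\begin{equation}\label{total}
\int_{B_{R/2}}\cM[\hat u]\,dx\le C .
\end{equation}

\subsubsection*{Step 2. Normalization}
Fix $i$ and take $z_i$ as the origin. We make three changes, to both $u$ and $\tilde u$, which preserve the tensor $W$ and the form of \eqref{local}.

First, subtract an affine function so that $u(0)=0$ and $D\tilde u(0)=0$. Second, pass to the coordinates
$$y^l=x^l-\tfrac12A_{ab,p_l}(0,0,0)\,x^ax^b .$$
With $J=\partial y/\partial x$ we have $D_x^2u=J^T(D_y^2u)J-A_{p_l}(0,0,0)\,\partial u/\partial y^l$, so the new $A$ satisfies $A_p(0,0,0)=0$. Third, add $\frac12A_{ab}(0,0,0)y^ay^b$ to the unknown, so that also $A(0,0,0)=0$.

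The new equation, cut off as in Section \ref{sec2}, has known data bounded independently of $i$ and $r$, on a ball of fixed radius. For small $r$ the change of coordinates is close to an isometry on $B_{10r}$. We again call the coordinates $x$. Then $E_i$ is an $s$-separated subset of $B_r$. By \eqref{largescale},
$$|Du|,\ |D\tilde u|\le Cr^{1/2+\alpha}\qquad\text{in }B_{8r}.$$
Since $|A(x,z,p)|\le C(|x|+|z|+|p|^2)$, there is $C_2$ with
\begin{equation}\label{frozen}
-C_2rI\le A(x,z,p)\le C_2rI\qquad\text{for }|x|\le8r,\ |z|\le r,\ |p|\le r^{1/2}.
\end{equation}

\subsubsection*{Step 3. The barrier}
Put $C_3=\frac12(C_2+1)$, $C_4=32C_3+3$, and
$$w=\tilde u+C_3r|x|^2 .$$
By \eqref{frozen}, $D^2w\ge W[\tilde u]+rI$ in $B_{8r}$. The correction in \eqref{subsol} is $O(r^{1+2\alpha})$, so $F(D^2w)\ge c_0$ for small $r$. By \eqref{smallscale}, $\osc_{B_s(x)}Dw\le C_5r$ for $x\in E_i$.

Let $N=\max\{C_5,4(C_4+2)\}$. Apply Proposition \ref{barrier} with $\theta=Cr^{1/2+\alpha}$ and $\delta=Nr$, and set
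$$b'=b+C_3r|x|^2-C_4r^3 .$$
In $B_{4r}$ we have $|Db'|\le Cr^{1/2+\alpha}$ and $|b'-u|\le Cr^3$. For small $r$, \eqref{frozen} gives $W[b']-rI\ge D^2b$, so $W[b']-rI\in\Gamma_k$. On $\partial B_{4r}$,
$$b'\le u+(32C_3+2-C_4)r^3=u-r^3 .$$
Thus $b'$ satisfies the hypotheses of Proposition \ref{criterion}.

If some $x\in E_i$ had $b(x)>w(x)+\frac14\delta r^2$, then
$$b'(x)\ge u(x)+\big(\tfrac N4-1-C_4\big)r^3\ge u(x)+r^3,$$
and $x$ would not be singular. Hence part (2) of Proposition \ref{barrier} applies to all of $E_i$, and
$$\#E_i\le Crs^{-n}\int_{B_{4r}}\cM[w]\,dx .$$

\subsubsection*{Step 4. Summation}
As tensors, the Hessian of $w$ in the new coordinates and the Hessian of the original $\tilde u$ in the original coordinates both differ from $W[\tilde u]$ by a bounded amount. If the constant in $\hat u$ is large, the first is therefore at most $D^2\hat u$. By monotonicity of $\sigma_j$ on $\Gamma_k$, we get $\cM[w]\le\cM[\hat u]$. In the original coordinates,
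$$\#E_i\le Crs^{-n}\int_{B_{5r}(z_i)}\cM[\hat u]\,dx .$$
The balls $B_{5r}(z_i)$ have bounded overlap, so \eqref{count} follows from \eqref{total}. This proves Theorem \ref{thm-main}, and with it Theorem \ref{thm-conf} and Corollary \ref{cor-conf}. \qed

\subsection{Remark on the exponent}

\begin{proposition}\label{example}
Let $2\le k\le n$ and $d<n-\frac23$. There are $A=A(p)\in C^{1,1}$, a constant $\psi>0$, and a $C^1$ viscosity solution of \eqref{hess}, \eqref{sigmak} on a Euclidean domain, with $\dim_{\mathcal H}\Sigma>d$.
\end{proposition}

\begin{proof}
Let $K\subset[0,1]$ be the self-similar Cantor set with two pieces of ratio $\rho<\frac12$. On each gap $(t_1,t_2)$ put
$$a(t)=\frac{(t-t_1)^2(t_2-t)^2}{(t_2-t_1)^2},$$
and put $a=0$ elsewhere. Then $a\in C^{1,1}$ and $a(t)\le\operatorname{dist}(t,K)^2$. The function $\xi(t)=\int_0^ta$ is strictly increasing on $[0,1]$. Define $u=u(x_1)$ for $0<x_1<\xi(1)$ by $u'=\xi^{-1}$, and let
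$$A(p)=\operatorname{diag}(0,a(p_1),1,\dots,1,0,\dots,0),$$
with $k-2$ entries equal to $1$.

If $x_1\notin\xi(K)$, then $u''a(u')=1$. So $W[u]\in\Gamma_k$ and $\sigma_k(\lambda(W[u]))=1$ there.

If $x_1\in\xi(K)$, then $u(y)$ exceeds the tangent plane at $x$ by at least $c|y_1-x_1|^{4/3}$. Thus $x\in\Sigma$, and there is no test function from above. For a test function $\varphi$ from below, let $X'$ be $W[\varphi](x)$ with its first row and column deleted. Then $X'$ is bounded above by a nonnegative matrix of rank $k-2$, so $X'\notin\Gamma_{k-1}$. It follows that $W[\varphi](x)\notin\Gamma_k$.

So $u$ is a viscosity solution and $\Sigma=\{x_1\in\xi(K)\}$. The set $\xi(K)$ is self-similar with two pieces of ratio $\rho^3$. Hence
$$\dim_{\mathcal H}\Sigma=n-1+\frac{\log2}{3\log(1/\rho)},$$
which tends to $n-\frac23$ as $\rho\to\frac12$.
\end{proof}

\section{General curvature functions and the Einstein tensor}\label{sec6}

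As in \cite{Wu}, we combine twice differentiability almost everywhere with Savin's theorem \cite{Sav}. The new point is that Corollary \ref{gradu} gives twice differentiability for every cone and every metric.

Savin's theorem concerns an operator $\mathcal G(X,p,z,y)$ which is nondecreasing in $X$, satisfies $\mathcal G(0,0,0,y)=0$, and is $C^2$ and uniformly elliptic for $(X,p,z)$ in a neighborhood of $0$. It states that a viscosity solution of $\mathcal G=0$ in a ball is $C^2$ in the concentric ball of half the radius, provided its supremum norm is small. The smallness depends only on the ball, the neighborhood, and the ellipticity and $C^2$ bounds there.

\begin{proof}[Proof of Theorem \ref{thm-null}]
If $\Gamma=\Gamma_1$, the nonnegative concave function $f$ is constant on the hyperplanes $\{\sigma_1=t\}$. So $f=\sigma_1/n$, and $u$ is smooth by linear theory.

Otherwise $D^2u$ is a Radon measure. Hence for almost every $x_0$ there is a quadratic polynomial $P$ with
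$$\int_{B_r(x_0)}|u-P|=o(r^{n+2});$$
see the first part of the proof of Aleksandrov's theorem in \cite[Section 6.4]{EG}. Apply \eqref{L1} with $\ell$ the tangent affine function of $P$ at $x_0$. It shows that the functions
$$v_r(y)=r^{-2}(u-P)(x_0+ry)$$
are uniformly Lipschitz in $B_1$. They tend to $0$ in $L^1$, and therefore uniformly. Testing with $P\pm\varepsilon|x-x_0|^2$, we find that $P$ satisfies \eqref{local} at $x_0$. In particular $W[P](x_0)\in\Gamma$.

In terms of $v_r$, equation \eqref{local} becomes $\mathcal G_r(D^2v,Dv,v,y)=0$ in $B_1$. The operator $\mathcal G_r$ is nondecreasing in $D^2v$. Near the zero jet it is uniformly elliptic and smooth in all variables, including $r$ near $0$. For $r=0$ it depends only on $D^2v$ and vanishes at $0$.

By the implicit function theorem for the Dirichlet problem, there are solutions $U_r$ of $\mathcal G_r=0$ which tend to $0$ in $C^{2,1/2}(\bar B_1)$. By Schauder theory they tend to $0$ in $C^\infty(\bar B_{1/2})$. Savin's theorem applies to the equation satisfied by $v_r-U_r$ in $B_{1/2}$, with constants independent of $r$. For small $r$ it shows that $u$ is $C^2$ near $x_0$.
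\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-einstein}]
If $\lambda=\lambda_{\tilde g}(-S_{\tilde g})$, then $G_{\tilde g}$ has eigenvalues $(n-2)(\sigma_1(\lambda)-\lambda_i)$ with respect to $\tilde g$. The function
$$\tilde f(\lambda)=\frac1{n-1}f\big(\sigma_1(\lambda)\one-\lambda\big)$$
satisfies \eqref{struct} on $\tilde\Gamma=\{\lambda:\sigma_1(\lambda)>\lambda_i\text{ for all }i\}$. The closure of this cone contains $(-1,1,\dots,1)$. For such cones, Duncan--Nguyen \cite{DN2} proved that every compact connected manifold with nonempty smooth boundary carries a complete locally Lipschitz viscosity solution of $\tilde f(\lambda_{\tilde g}(-S_{\tilde g}))=\frac12$. We apply Theorem \ref{thm-null} and multiply the metric by a constant.
\end{proof}

\end{document}
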